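# How many traces of a random unitary matrix are jointly Gaussian?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duits and Johansson proved that a fixed number of normalized traces of arbitrary powers of an $n\times n$ Haar unitary matrix converge weakly to independent Gaussians. We prove convergence in total variation for any $o(\sqrt{n/\log n})$ powers, uniformly in the exponents. The power $\sqrt n$ is optimal. For the first $M$ powers we show that the threshold for Gaussian approximation has order $n\log\log n/\log n$, and that the error is $\exp(-\Theta(\frac nM\log\frac nM))$ below it. This answers, up to constants, a question of Sarnak and of Johansson and Lambert.

## 1. Introduction

Let $U$ be Haar distributed on $U(n)$, and put
$$p_k=\operatorname{Tr}U^k\quad(k\in\mathbb Z),\qquad W_k=\frac{p_k}{\sqrt{\min(k,n)}}\quad(k\ge1).$$
Let $\gamma$ be the standard complex Gaussian law. For a finite set $K$ of positive integers, define
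$$d_n(K)=d_{\rm TV}\big(\operatorname{Law}(W_k)_{k\in K},\ \gamma^{\otimes K}\big).$$
This quantity increases with $K$. Write $[M]=\{1,\dots,M\}$. The letters $c,C$ denote positive absolute constants.

### Previous results

**Arbitrary exponents.** Duits and Johansson [DJ, Theorem 1.1] proved that $(W_k)_{k\in K_n}$ converges weakly to a standard Gaussian vector whenever $|K_n|$ is fixed. This unified theorems of Diaconis–Shahshahani [DS] and Rains [R]; see also [SW]. For a single trace, total variation bounds are due to Courteaut, Johansson and Lambert [CJL], and sharp asymptotics to Irfan [I]. I know of no earlier result for a growing number of unrestricted exponents.

**The first $M$ exponents.** Sarnak asked how $d_n([M])$ depends on $M$ and $n$ (see [JL, §1.1]). Building on [J], Johansson and Lambert [JL] proved super-exponential bounds for $M\le c\sqrt n/(\log n)^{1/4}$. Improving on [DöS], they also bounded the Wasserstein distance by $CM^{3/2}/n$, which gives convergence for $M=o(n^{2/3})$. They left three questions open: whether total variation convergence holds beyond $\sqrt n$, whether the fast rate persists, and where the approximation fails.

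### New results

**Theorem 1.** Let $K$ be any set of $m$ positive integers, let $M\in[n]$, and put $N=n/M$. Then
$$d_n(K)\le C\Big(\frac mn\sum_{k\in K,\ k>M}\Lambda_k\Big)^{1/2}+Cn^2N^{-cN},\qquad \Lambda_k=\log\Big(e+\frac{n}{m+|k-n|}\Big).$$

**Theorem 2.**

(a) For $2\le m\le n$, we have $d_n(\{n,2n,\dots,mn\})\ge \dfrac{m^2}{m^2+Cn}$.

(b) For $N=n/M\ge2$, we have $d_n([M])\ge \dfrac n{n+N^{CN}}$.

**Corollary 3.** There are absolute constants $0<c_0<C_0$ such that the following hold.

1. Every set $K$ of size $m$ satisfies $d_n(K)\le Cm\sqrt{\log(en)/n}$. If $K$ avoids $[0.9n,1.1n]$, then $d_n(K)\le Cm/\sqrt n$. If $m/\sqrt n\to\infty$, there are sets of size $m$ with $d_n(K)\to1$.
2. As $n\to\infty$,
$$d_n([M])\to\begin{cases}0&\text{if } M\le c_0\,n\log\log n/\log n,\\ 1&\text{if } M\ge C_0\,n\log\log n/\log n.\end{cases}$$
In the first range, $-\log d_n([M])\asymp \frac nM\log\frac nM$.
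3. If $M\le c_0\,n\log\log n/\log n$ and $|K_n|$ is bounded, then $d_n([M]\cup K_n)\to0$.

*Proof.* For (1), take $M=1$ in Theorem 1, and use Theorem 2(a) with monotonicity. For (2), note that $M\sim t\,n\log\log n/\log n$ gives $N\log N\sim t^{-1}\log n$, and apply Theorems 1 and 2(b). For (3), apply Theorem 1, noting that $\frac mn\log(e+\frac nm)\to0$ when $m=o(n)$. ∎

Theorem 1.1 of [DJ] follows, now with $n$-dependent coefficients. Suppose that $\sum_k|\alpha_k(n)|^2\to\tau$, and that $\sum_{k\notin K_n}|\alpha_k(n)|^2\to0$ for some sets $K_n$ with $d_n(K_n)\to0$. Since the $W_k$ are orthonormal,
$$\mathbb E\exp\Big(2i\operatorname{Re}\sum_k\alpha_k(n)W_k\Big)\to e^{-\tau}.$$

I do not determine the best constants $c_0,C_0$, nor whether the logarithm for exponents near $n$ is needed. For one trace, and for $M\ll\sqrt n$, the estimates in [CJL, I, JL] are more precise than ours.

**Method.** We reveal the traces in increasing order of exponent. At each step we construct a vector field on the eigenvalues that moves the newest trace, fixes the earlier ones, and has almost the Gaussian divergence. This is integration by parts in the spirit of Stein, Malliavin and the loop equations used in [J]. The order matters: a low-frequency field strongly disturbs high traces, while a high-frequency field barely disturbs low ones.

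## 2. Notation and standard facts

The eigenvalues $z_r=e^{i\theta_r}$ have density $\varrho$ proportional to $V^2$, where
$$V=\det(z_r^{\,j-\sigma})_{r\in[n],\,j\in S},\qquad S=\{0,\dots,n-1\},\qquad \sigma=\tfrac{n-1}2.$$
We write $|\cdot|$ for Euclidean and Hilbert–Schmidt norms, $\|\cdot\|$ for the $L^2$ norm, and $\|\cdot\|_{\rm op}$ for the operator norm.

Put $D_r=-i\partial/\partial\theta_r$. A *field* is a map $X:\mathbb T^n\to\mathbb C^n$. Set
$$XF=\sum_rX_rD_rF,\qquad \operatorname{div}X=\varrho^{-1}\sum_rD_r(\varrho X_r),\qquad X[l]=\sum_rX_rz_r^l.$$
Then $\mathbb E[XF]=-\mathbb E[F\operatorname{div}X]$ and $Xp_l=lX[l]$.

We use the fields $Df=(D_rf)_r$ and $L_a=(z_r^a)_r$. Symmetrizing the identity $\operatorname{div}L_a=ap_a+\sum_{r\ne s}z_r^a\frac{z_r+z_s}{z_r-z_s}$ gives, for $a\neq0$,
$$\epsilon_a\operatorname{div}L_a=np_a+\sum_{i+j=a,\ ij>0}p_ip_j,\qquad \epsilon_a=\operatorname{sgn}a.\tag{1}$$

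**Characters.** For $u\in\mathbb Z^S$, let $\Psi_u=\det(z_r^{u_j})/\det(z_r^j)$. This is antisymmetric in $u$, and the $\Psi_u$ with strictly increasing $u$ are orthonormal. Put
$$H_df=L_df+\tfrac12f\operatorname{div}L_d=V^{-1}(L_d+\tfrac d2p_d)(Vf).$$
Writing $1_j$ for a coordinate vector, expansion of the determinants gives
$$p_d\Psi_u=\sum_j\Psi_{u+d1_j},\qquad H_d\Psi_u=\sum_j(u_j-\sigma+\tfrac d2)\Psi_{u+d1_j},\tag{2}$$
$$\operatorname{div}D\Psi_u=\lambda_u\Psi_u,\qquad \lambda_u=\sum_j\big((u_j-\sigma)^2-(j-\sigma)^2\big).\tag{3}$$
In particular,
$$\|\nabla f\|^2\le\lambda\operatorname{Var}f\quad\text{for } f\in\operatorname{span}\{\Psi_u:\lambda_u\le\lambda\}.\tag{4}$$

We also use the following published results.

**(F1) Moments** [DS, DE]. If $a_1,\dots,a_s\ne0$ and $\sum|a_i|\le2n$, then $\mathbb E\prod p_{a_i}$ is unchanged when the $p_k$, $k\geq1$, are replaced by independent centered complex Gaussians of variance $k$, with $p_{-k}=\bar p_k$.

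**(F2) Cumulants** [S]. The joint cumulant of $p_{a_1},\dots,p_{a_s}$ equals
$$\sum_{(B_1,\dots,B_q)}\frac{(-1)^{q-1}}q\operatorname{Tr}\prod_{t=1}^qT_n\big(z^{\sum_{i\in B_t}a_i}\big).$$
The sum is over ordered set partitions of $[s]$, and $T_n$ denotes the $n\times n$ Toeplitz matrix. Hence the cumulant vanishes unless $\sum a_i=0$, and has modulus at most $s^sn$. Also $\mathbb E|p_a|^2=\min(|a|,n)$ for $a\neq 0$.

**(F3) Laplace transform** [JL, §2.2]. For a real trigonometric polynomial $f$ of mean zero, $\mathbb Ee^{\operatorname{Tr}f(U)}\le\exp\sum_{d\ge1}d|\hat f_d|^2$.

**(F4) Gaussian inequalities** [Jan]. We have $\operatorname{Var}_\gamma g\le\frac12\int|\nabla g|^2d\gamma$. A polynomial $P$ of degree $r$ in Gaussian variables satisfies $\|P\|_{L^4}\le3^{r/2}\|P\|_{L^2}$.

**Standing assumptions for §§3–6.** Let $h=\#\{k\in K:k>M\}$. Theorem 1 is trivial unless $N\ge40$ and $hm\le n$, so assume both. It follows that $m\le n$.

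## 3. One trace at a time

For $k\in K$, let $\mu_k$ be the conditional law of $W_k$ given $(W_l)_{l\in K,\,l<k}$. Define
$$\delta_k=1-\mathbb E\int\sqrt{d\mu_k\,d\gamma}.$$
The first lemma is a chain rule for the Hellinger distance; compare [Jay].

**Lemma 4.** $d_n(K)\le C\sqrt\delta$, where $\delta=\sum_{k\in K}\delta_k$.

*Proof.* Let $\ell_k$ be the density, evaluated at $W_k$, of the part of $\gamma$ that is absolutely continuous with respect to $\mu_k$. Put $\zeta_k=\sqrt{\ell_k}-1$. Its conditional mean given the earlier traces is nonpositive. Moreover $\mathbb E\zeta_k=-\delta_k$ and $\mathbb E\zeta_k^2\le2\delta_k$. Separating off the martingale part gives $\mathbb E|\sum\zeta_k|\le\sqrt{2\delta}+\delta$.

The law of the traces, weighted by $\prod\ell_k$, is at most $\gamma^{\otimes K}$. Therefore
$$d_n(K)\le\mathbb E\Big(1-\prod\ell_k\Big)_+\le2\,\mathbb E\Big(1-\prod(1+\zeta_k)\Big)_+\le2\,\mathbb E\Big(\Big|\sum\zeta_k\Big|+4\sum\zeta_k^2\Big).$$
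The last inequality is trivial when some $\zeta_k<-\frac12$. Otherwise it follows from $\log(1+\zeta)\ge\zeta-\zeta^2$. Since $d_n(K)\le1$, the lemma follows. ∎

**Lemma 5.** Every Lipschitz field $Y$ satisfies $\|\operatorname{div}Y\|^2\le C(\|\nabla Y\|^2+n^2\|Y\|^2)$.

*Proof.* We may take $Y$ real and smooth. Put $t_{rs}=\cot\frac{\theta_r-\theta_s}2$. The real divergence is
$$i\operatorname{div}Y=\sum_r\partial_rY_r+\sum_{r\ne s}t_{rs}Y_r.$$
The functions $\varrho t_{rs}$ are smooth, so integration by parts produces no boundary terms. Integrating twice gives
$$\|\operatorname{div}Y\|^2=\mathbb E\sum_{r,s}\partial_rY_s\,\partial_sY_r+\tfrac12\mathbb E\sum_{r<s}(1+t_{rs}^2)(Y_r-Y_s)^2.$$
The last term is at most $\mathbb E\sum_rY_r^2\sum_{s\ne r}(1+t_{rs}^2)$. It therefore suffices to prove the Hardy inequality
$$\mathbb E\Big[f^2\sum_{s\ne1}t_{s1}^2\Big]\le16\|\nabla f\|^2+2n^2\|f\|^2.\tag{5}$$

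Define $Z_s=t_{s1}$ for $s\ne1$, and $Z_1=-\sum_{s\ne1}Z_s$. For distinct $r,s\ne1$, the cotangent addition formula gives $(Z_r-Z_s)t_{rs}=-1-Z_rZ_s$. Thus
$$i\operatorname{div}Z=-\sum_{s\ne1}(1+Z_s^2)+|Z|^2-\sum_{1<r<s}(1+Z_rZ_s)=\tfrac12|Z|^2-\tbinom n2.$$
Multiplying by $f^2$ and integrating,
$$\tfrac12\|fZ\|^2=\tbinom n2\|f\|^2-2\,\mathbb E[fZ\cdot\nabla f]\le\tfrac{n^2}2\|f\|^2+\tfrac14\|fZ\|^2+4\|\nabla f\|^2.$$
This proves (5). ∎

Fix $k\in K$, and set
$$A=\{\pm l:l\in K,\ l\le k\},\qquad v=\min(k,n),\qquad\kappa=\max(k,n).$$
Let $\Phi=(z_r^a/\sqrt n)_{r\in[n],\,a\in A}$, and let $T=\Phi^*\Phi=(p_{b-a}/n)_{a,b\in A}$. Define the events
$$\mathcal B_k=\{\|T-I\|_{\rm op}\ge\tfrac14\},\qquad\Omega_k=\{\|T-I\|_{\rm op}\le\tfrac12\}.$$

**Proposition 6.** Let $X$ be a smooth field, and put $e_l=X[l]-\frac vk\mathbf 1_{l=-k}$ for $l\in A$. Then
$$\delta_k\le\mathbb P(\mathcal B_k)+\frac Cv\Big(\|\operatorname{div}X-p_k\|^2+\frac1n\sum_{l\in A}\big(\kappa^2\|e_l\|^2+\|\nabla e_l\|^2\big)+\frac{k^2m}n\,\mathbb E\big[|X|^2;\mathcal B_k\cap\Omega_k\big]\Big).$$

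*Proof.* **Correcting the field.** Let $\mathbf e=(e_{-a}/\sqrt n)_{a\in A}$. Where $T$ is invertible, put $Y=\Phi T^{-1}\mathbf e$. Then $Y[l]=e_l$, so
$$(X-Y)p_l=-v\mathbf 1_{l=-k}\qquad(l\in A).\tag{6}$$
On $\Omega_k$ we have $\|\Phi\|_{\rm op}^2\le\frac32$ and $\|T^{-1}\|_{\rm op}\le2$. For fixed vectors $x,y$ we also have there
$$\sum_r|(D_r\Phi)x|^2=|\Phi(ax_a)_a|^2\le\tfrac32k^2|x|^2,\qquad\sum_r|(D_r\Phi^*)y|^2\le\tfrac{2m}nk^2|y|^2.$$
The product rule now gives $|Y|\le C|\mathbf e|$ and $|\nabla Y|\le C(|\nabla\mathbf e|+k|\mathbf e|)$ on $\Omega_k$.

For a unit vector $x$, each coordinate of $\Phi x$ has modulus at most $\sqrt{2m/n}$. Hence $|\nabla(x^*Tx)|\le Ck\sqrt{m/n}$ on $\Omega_k$. Let
$$\chi=\min\{1,(2-4\|T-I\|_{\rm op})_+\}.$$
This function is Lipschitz, and almost everywhere $|\nabla\chi|\le Ck\sqrt{m/n}\,\mathbf 1_{\mathcal B_k\cap\Omega_k}$.

We have $\operatorname{div}(\chi^2(X-Y))=\chi^2p_k+\chi R$, where
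$$R=\chi(\operatorname{div}X-p_k)+2X\chi-\operatorname{div}(\chi Y)-Y\chi.$$
By Lemma 5, $\|R\|^2$ is at most $C$ times the large bracket in the statement. It remains to prove that $\delta_k\le\mathbb P(\mathcal B_k)+\|R\|^2/v$.

**The conditional law.** Write $y=(W_l)_{l\in K,\,l<k}$. For a test function $F(y,w)$, integration by parts and (6) give
$$\mathbb E\big[\chi^2(\partial_{\bar w}F-wF)(y,W_k)\big]=v^{-1/2}\,\mathbb E[\chi RF(y,W_k)].$$
Let $\nu_y(dw)=\mathbb E[\chi^2\mathbf 1_{W_k\in dw}\mid y]$ and $\varepsilon_y^2=\mathbb E[|R|^2\mid y]/v$. Using a countable dense family of test functions, we obtain, for almost every $y$,
$$\Big|\int(\partial_{\bar w}F-wF)\,d\nu_y\Big|\le\varepsilon_y\|F\|_{L^2(\nu_y)}\qquad(F\in C_c^\infty(\mathbb C)).$$

Write $\nu_y=f\gamma$, where at first $f$ is a positive distribution. By the Riesz representation theorem, $\partial_{\bar w}f=uf$ with $\|u\|_{L^2(\nu_y)}\le\varepsilon_y$. Since $f$ is real, its whole gradient is a measure. So $f$ is a function, and then $f\in W^{1,1}_{\rm loc}$ with
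$$\int|\nabla\sqrt f|^2d\gamma=\int|u|^2d\nu_y\le\varepsilon_y^2.$$
Since $\nu_y\le\mu_k$ and $\int\sqrt f\,d\gamma\le1$, (F4) gives
$$\int\sqrt{d\mu_k\,d\gamma}\ge\Big(\int\sqrt f\,d\gamma\Big)^2\ge\mathbb E[\chi^2\mid y]-\varepsilon_y^2.$$
Take expectations. ∎

**Lemma 7.** Put $\eta=CMe^{-cN^2}$. Then $\mathbb P(\mathcal B_k)\le\eta$ for $k\le M$, and $\mathbb P(\mathcal B_k)\le\eta+Chm^2/n^2$ for $k>M$.

*Proof.* The block of $T-I$ with $|a|,|b|\le M$ is a compression of multiplication by
$$g(\theta)=\frac1n\sum_{0<|d|\le2M}p_de^{-id\theta}.$$
By (F3), $\mathbb Ee^{tg(\theta)}\le e^{3t^2/N^2}$ for real $t$. By Bernstein's inequality, $\sup|g|$ is at most twice the maximum of $|g|$ over $CM$ equally spaced points. So this block has norm less than $\frac18$ outside an event of probability $\eta$.

The rest of $T-I$ has norm at most $2\|B\|_{\rm op}$, where $B$ consists of the rows of $T-I$ with $|a|>M$. With $\hat p_d=p_d\mathbf 1_{d\ne0}$,
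$$\mathbb E\operatorname{Tr}(BB^*)^2=n^{-4}\sum_{a,a',b,b'}\mathbb E[\hat p_{b-a}\hat p_{a'-b}\hat p_{b'-a'}\hat p_{a-b'}].$$
Here $a,a'$ take at most $2h$ values, and $b,b'$ at most $2m$. By (F2), the fourth cumulants contribute $O(h^2m^2/n^3)$. The three pairings require $a=a'$, $b=b'$ or $a+a'=b+b'$, and contribute $O(hm^2/n^2)$. Markov's inequality gives $\mathbb P(\|B\|_{\rm op}\ge\frac1{16})\le Chm^2/n^2$. ∎

## 4. A field for an arbitrary exponent

**Proposition 8.** For every $k\in K$, we have $\delta_k\le\mathbb P(\mathcal B_k)+C\Lambda_km/n$.

### 4.1. Hook characters

For $a\in\mathbb Z$ and $j\in S$, let $\psi_{a,j}$ be the $\Psi_u$ obtained from $u=(0,\dots,n-1)$ by replacing $j$ with $a$. For $a\in S$ it equals $\mathbf 1_{a=j}$. For $a\notin S$ these functions are orthonormal and centered.

For $\alpha\geq 0$ and $\beta\in S$, the function $\psi_{n+\alpha,n-1-\beta}$ is $(-1)^\beta$ times the Schur function of the hook $(\alpha+1,1^\beta)$. The hook generating function [M, §I.3] therefore reads
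$$\prod_r\frac{1-yz_r}{1-xz_r}=1+(x-y)\sum_{\alpha\ge0,\ \beta\in S}\psi_{n+\alpha,n-1-\beta}\,x^\alpha y^\beta.$$
Applying $D_r$ multiplies the left side by $\sum_{d\ge1}(x^d-y^d)z_r^d$. Dividing by $x-y$ and comparing coefficients gives, for $a\ge n$,
$$D\psi_{a,j}=L_{a-j}+\sum_{n\le b<a}\psi_{b,j}L_{a-b}-\sum_{j<i<n}\psi_{a,i}L_{i-j}.\tag{7}$$
Cramer's rule gives $z_r^a=\sum_{i\in S}\psi_{a,i}z_r^i$. Thus (7) can also be written
$$D\psi_{a,j}=\sum_{n\le b<a}\psi_{b,j}L_{a-b}+\sum_{0\le i\le j}\psi_{a,i}L_{i-j}.\tag{8}$$
Formula (8) has one term for each $L_d$ with $-j\le d\le a-n$. If $a-j$ is fixed, a given $\psi_{b,i}$ occurs on its right side for at most one pair $(a,j)$.

**Lemma 9.** Let $0\le s\le2k$, and let $f=\sum g_{bj}\psi_{b,j}\,p_{s-b+j}$, with constant coefficients indexed by $n\le b<n+k$ and $j\in S$. Then
$$\mathbb Ef=\mathbf 1_{s=0}\sum g_{bj},\qquad\operatorname{Var}f\le C\kappa\sum|g_{bj}|^2+Cn^2\sum_{b-j=s}|g_{bj}|^2,$$
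and $\|\nabla f\|^2\le C\kappa^2\operatorname{Var}f$.

*Proof.* The terms with $b-j=s$ contain $p_0=n$. They are centered and account for the second sum in the variance bound. For $d=s-b+j\ne0$, (2) gives
$$p_d\psi_{b,j}=\psi_{j+s,j}-\mathbf 1_{b-s\in S}\,\psi_{b,b-s}+\sum_{i\in S\setminus\{j\},\ i+d\notin S}\Psi_{j\to b,\ i\to i+d},\tag{9}$$
where the last subscript records two replacements in $(0,\dots,n-1)$.

Only the first term can have nonzero mean, and only when $s=0$. By Cauchy–Schwarz in $b$ and in $j$ respectively, the first two terms contribute at most $C(k+n)\sum|g_{bj}|^2$ to the variance.

Each pair $(b,j)$ produces at most $n$ characters with two replacements. Each such character arises from at most four pairs. These terms therefore contribute at most $Cn\sum|g_{bj}|^2$.

Finally, every character that occurs has at most two replaced exponents, each of size $O(\kappa)$. The gradient bound follows from (3) and (4). ∎

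Put $J=\{j\in S:j+k\ge n\}$ and $\nu_j=2j+k-n+1$. As $j$ runs over $J$, the number $\nu_j$ takes the $v$ values
$$|n-k|+1,\ |n-k|+3,\ \dots,\ n+k-1.$$
By (2) and (3),
$$p_k=\sum_{j\in J}\psi_{j+k,j},\qquad\operatorname{div}D\psi_{j+k,j}=k\nu_j\psi_{j+k,j}.$$
In both cases below we choose coefficients $\alpha_j$, and write $G=\sum_{j\in J}\alpha_j\psi_{j+k,j}$ and $\alpha=\sum_{j\in J}\alpha_j$.

### 4.2. Proof of Proposition 8 for $k\le n/2$

Take $\alpha_j=1/(k\nu_j)$ and $X=DG$. Then $\operatorname{div}X=p_k$ and $\|X\|^2=\alpha\le2/n$. By (7),
$$X=\alpha L_k+\sum_{b\ge n,\ j\in S,\ b-j<k}(\alpha_j-\alpha_{b-k})\psi_{b,j}L_{k-b+j}.$$
The sum has at most $k^2$ terms, with at most $k$ for each value of $b-j$. Its coefficients have modulus at most $8/n^2$.

For $l\in A$ we have $l\,\mathbb EX[l]=-\mathbb E[p_lp_k]$, so $\mathbb Ee_l=0$. Apply Lemma 9 with $s=k+l$, and use $\operatorname{Var}p_s=s$ and $\|\nabla p_s\|^2=ns^2$. This gives
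$$n^2\|e_l\|^2+\|\nabla e_l\|^2\le Ck.$$
Proposition 6, with $v=k$ and $\kappa=n$, yields $\delta_k\le\mathbb P(\mathcal B_k)+Cm/n$.

### 4.3. Proof of Proposition 8 for $k>n/2$

Now $v\ge n/2$ and $\kappa\le2k$. Take
$$\alpha_j=\frac1{k\max(\nu_j,m)}.$$
Then
$$\|\operatorname{div}DG-p_k\|^2\le m,\qquad\|DG\|^2\le\alpha,\qquad m\alpha\le1,\qquad\alpha\le C\Lambda_k\frac n{k^2}.\tag{10}$$
For the last bound, use $\nu_j\ge k/2$ if $k\ge2n$. Otherwise use $\alpha\le\frac2k\sum_{|n-k|<\nu\le3n}(\nu+m)^{-1}$.

By (8), $DG=\sum_d\xi_dL_d$, where $\xi_d$ is a linear combination of the $\psi_{b,i}$ with $b-i=k-d$. Each $j\in J$ contributes $\nu_j$ terms with coefficient $\alpha_j$. These terms have distinct values of $d$, all with $|d|<\nu_j$. No character is repeated, so
$$\sum_d\|\xi_d\|^2=\sum_j\nu_j\alpha_j^2\le\frac\alpha k,\qquad\|\xi_d\|^2\le\sum_{\nu_j>|d|}\alpha_j^2\le\frac1{k^2|d|}\quad(d\ne0).\tag{11}$$

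We remove the frequencies belonging to $A$:
$$X=DG-X',\qquad X'=\sum_{d\in A}\xi_dL_d.$$

**Size.** On $\Omega_k$ we have $|X'|^2\le\frac32n\sum_d|\xi_d|^2$. Hence $\mathbb E[|X|^2;\Omega_k]\le C\alpha$.

**The errors $e_l$.** For $l\in A$, the sum $X[l]=\sum_{d\notin A}\xi_dp_{d+l}$ does not contain $p_0$, because $A=-A$. Lemma 9 and (11) give $\operatorname{Var}X[l]\le C\alpha$.

The mean of $X[l]$ vanishes unless $l=-k$. In that case it is the sum of the coefficients retained in $X$. Now $v/k=\sum_j\alpha_j\max(\nu_j,m)$, and at most $2m$ terms were removed for each $j$. So $|\mathbb Ee_{-k}|\le3m\alpha$. Using $m\alpha\le1$, we obtain
$$\sum_{l\in A}\big(\kappa^2\|e_l\|^2+\|\nabla e_l\|^2\big)\le Cmk^2\alpha.$$

**Divergence.** By the definition of $H_d$,
$$\operatorname{div}X'=\sum_{d\in A}(2H_d\xi_d-L_d\xi_d).$$
Expand $L_d\xi_d=(D\xi_d)[d]$ by (8). The result has the form in Lemma 9, with $s=k$. Its squared coefficients sum to at most $3k\|\xi_d\|^2$, and those with a given value of $b-j$ sum to at most $\|\xi_d\|^2$. Hence $\|L_d\xi_d\|\le Ck\|\xi_d\|$.

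By (2), the expansion of $H_d\psi_{b,j}$ is (9) with each term multiplied by a factor $O(k)$. The part of $H_d\xi_d$ with one replacement therefore has norm at most $Ck\|\xi_d\|$.

For the part with two replacements, each $(b,j)$ produces at most $|d|$ terms. Each character still arises at most four times after summing over $d$, because $(b,j)$ determines $d$. Together with (11), this gives
$$\|\operatorname{div}X'\|^2\le Ck^2\Big(\sum_{d\in A}\|\xi_d\|\Big)^2+Ck^2\sum_{d\in A}|d|\,\|\xi_d\|^2\le C\Big(\sum_{d\in A}|d|^{-1/2}\Big)^2+Cm\le Cm.$$
So $\|\operatorname{div}X-p_k\|^2\le Cm$.

Proposition 6 and (10) now give
$$\delta_k\le\mathbb P(\mathcal B_k)+\frac Cn\Big(m+\frac{mk^2\alpha}n\Big)\le\mathbb P(\mathcal B_k)+C\Lambda_k\frac mn.\qquad∎$$

## 5. A much more accurate field for low exponents

**Proposition 10.** If $k\in K$ and $k\le M$, then $\delta_k\le Cn^3N^{-cN}$.

### 5.1. Gaussian polynomials

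Regard the $p_j$, $j\ne0$, as formal variables. Give polynomials in them the $L^2$ norm $\|\cdot\|_*$ of the Gaussian model in (F1). We use the usual annihilation and creation operators
$$\mathsf b_j=|j|\frac\partial{\partial p_j},\qquad\mathsf c_j=p_j-\mathsf b_{-j}.$$
They satisfy $\mathsf c_j^*=\mathsf b_j$ and $[\mathsf b_i,\mathsf c_j]=|j|\mathbf 1_{i=j}$, and all other commutators among them vanish.

The Wick monomials $\mathsf c_{i_1}\cdots\mathsf c_{i_r}1$ form an orthogonal basis. They are eigenvectors of $\mathsf N=\sum_i\mathsf c_i\mathsf b_i$. We call the eigenvalue $\sum_t|i_t|$ the *weight*. Wick monomials of weight at most $w$ span the same space as ordinary monomials $p_{i_1}\cdots p_{i_r}$ with $\sum_t|i_t|\le w$.

The commutation relation and Cauchy–Schwarz give
$$\Big\|\sum_i\mathsf c_if_i\Big\|_*^2=\sum_i|i|\,\|f_i\|_*^2+\sum_{i,j}\langle\mathsf b_jf_i,\mathsf b_if_j\rangle_*\le\sum_i\langle f_i,(|i|+\mathsf N)f_i\rangle_*.\tag{12}$$

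Let $\xi=(\xi_a)_{a\ne0}$ be a finitely supported sequence of polynomials, and put $\|\xi\|_*^2=\sum_a\|\xi_a\|_*^2$. Define $Q=Q_0+Q_1$ by
$$(Q_0\xi)_j=\frac1n\sum_a\epsilon_a\epsilon_j\big(\mathsf b_{-i}+\mathbf 1_{ij>0}\,\mathsf c_i\big)\xi_a,$$
$$(Q_1\xi)_j=\frac1n\sum_a\epsilon_a\epsilon_j\,\mathbf 1_{\{ij<0,\ \min(|i|,|j|)\le k\}}\,\mathsf c_i\xi_a.$$
Here $i=a-j$, and $a,i,j$ are all nonzero.

**Lemma 11.** Evaluate polynomials at the traces, and let $X=\frac1n\sum_a\epsilon_a\xi_aL_a$. Then
$$X[-j]=\epsilon_j(\xi+Q\xi)_j\quad(0<|j|\le k),\qquad\operatorname{div}X=\sum_j\mathsf c_j(\xi+Q\xi)_j.$$

*Proof.* For $|j|\le k$, the operator acting on $\xi_a$ in $(Q\xi)_j$ is $\frac1n\epsilon_a\epsilon_j(\mathsf b_{-i}+\mathsf c_i)=\frac1n\epsilon_a\epsilon_jp_{a-j}$. This proves the first identity.

By (1) and $L_ap_l=lp_{a+l}$, the operator $f\mapsto\operatorname{div}(\epsilon_afL_a)$ on polynomials is
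$$n\mathsf c_a+\sum_{i+j=a,\ ij>0}\mathsf c_j(\mathsf c_i+\mathsf b_{-i})-\sum_{i+j=a,\ ij<0}\epsilon_a\epsilon_j(\mathsf c_i+\mathsf b_{-i})\mathsf b_{-j}.$$
In the last sum, exchanging $i$ and $j$ reverses the sign $\epsilon_j$. So the terms $\mathsf b_{-i}\mathsf b_{-j}$ cancel, and the remaining terms contribute $+\sum_{ij<0}\epsilon_a\epsilon_j\mathsf c_j\mathsf b_{-i}$. Thus $\operatorname{div}X=\sum_j\mathsf c_j(\xi+Q_0\xi)_j$. The same antisymmetry gives $\sum_j\mathsf c_j(Q_1\xi)_j=0$. ∎

We therefore want to solve $(I+Q)\xi\approx\mathbf 1_k$, where $\mathbf 1_k$ has the constant polynomial $1$ in position $k$ and zeros elsewhere.

Let $\mathcal V_w$ be the finite-dimensional space of sequences in which $\xi_a$ has weight at most $w-|a|$. In particular $\xi_a=0$ for $|a|>w$.

**Lemma 12.** For $w\ge k$, we have $Q_0\mathcal V_w\subset\mathcal V_w$ and $Q_1\mathcal V_w\subset\mathcal V_{w+2k}$. On $\mathcal V_w$,
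$$\|Q_0\|_{\rm op}\le3w/n,\qquad\|Q_1\|_{\rm op}\le2\sqrt{kw}/n.$$

*Proof.* Consider the weight plus the modulus of the position. An annihilation term changes it by $|j|-|a|-|i|\le0$. A creation term changes it by $|j|-|a|+|i|$. This is $0$ if $ij>0$, and $2\min(|i|,|j|)$ if $ij<0$. This proves the inclusions.

At most $2w$ positions $a$ occur. By Cauchy–Schwarz, the annihilation part of $Q_0\xi$ has squared norm at most
$$\frac{2w}{n^2}\sum_{a,i}\|\mathsf b_i\xi_a\|_*^2\le\frac{2w^2}{n^2}\|\xi\|_*^2.$$

In every creation term $|i|\le|a|+k$, so $\langle\xi_a,(|i|+\mathsf N)\xi_a\rangle_*\le2w\|\xi_a\|_*^2$. A given $a$ occurs in at most $w$ creation terms of $Q_0$, and in $2k$ terms of $Q_1$. Apply (12) for each $j$ and sum over $j$. The two squared norms are then at most $2w^2n^{-2}\|\xi\|_*^2$ and $4kwn^{-2}\|\xi\|_*^2$ respectively. ∎

### 5.2. Proof of Proposition 10

Take $w=n/20$, so that $w\geq 2k$. Let $\Pi$ be the orthogonal projection onto $\mathcal V_w$. On this space $\|Q\|_{\rm op}\le\frac14$, so we may define
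$$\xi=\sum_{r\ge0}(-\Pi Q)^r\mathbf 1_k,\qquad\rho=(I+Q)\xi-\mathbf 1_k=(I-\Pi)Q_1\xi\in\mathcal V_{2w}.$$

We estimate $\rho$ by an argument of Combes–Thomas type [CT]. The operator $R=(I+Q_0)^{-1}$ on $\mathcal V_w$ has norm at most $2$, and it preserves $\mathcal V_{w'}$ for $k\le w'\le w$. Also
$$\|Q_1R\|_{\rm op}\le4\sqrt{kw}/n\le N^{-1/2}.$$
Expanding in $Q_1$ gives
$$\rho=\sum_{q\ge1}(-1)^{q-1}(I-\Pi)Q_1R(\Pi Q_1R)^{q-1}\mathbf 1_k.$$
By Lemma 12, the $q$-th term vanishes unless $(2q+1)k>w$. Since $N\ge40$, this forces $q\ge N/80$. Hence
$$\|\rho\|_*\le2N^{-N/160}.\tag{13}$$

Let $X$ be the field of Lemma 11. Then $e_{-j}=\epsilon_j\rho_j$ and $\operatorname{div}X-p_k=\sum_j\mathsf c_j\rho_j$. All these polynomials have weight at most $n/10$. By (F1), their Haar and Gaussian $L^2$ norms coincide. Thus (12) gives
$$\|\operatorname{div}X-p_k\|^2\le n\|\rho\|_*^2.$$

By (2), a polynomial of weight at most $n$ is a combination of characters $\Psi_u$ with $\sum_j|u_j-j|\le n$. These have $\lambda_u\le2n^2$. So (4) gives
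$$\sum_{l\in A}\big(n^2\|e_l\|^2+\|\nabla e_l\|^2\big)\le3n^2\|\rho\|_*^2.$$

Finally, the $r$-th term in the series for $\xi$ has degree at most $r$ and norm at most $4^{-r}$. By (F1) and (F4),
$$\|\xi_a\|_{L^4}\le\sum_{r\geq0}(\sqrt3/4)^r\le2.$$
Since $|X|\le n^{-1/2}\sum_{|a|\le w}|\xi_a|$, we get $\|X\|_{L^4}\le\sqrt n$. Hence $\mathbb E[|X|^2;\mathcal B_k]\le n\,\mathbb P(\mathcal B_k)^{1/2}$.

Proposition 6, Lemma 7 and (13) yield
$$\delta_k\le Cn\|\rho\|_*^2+Cn^2\,\mathbb P(\mathcal B_k)^{1/2}\le Cn^3N^{-cN}.\qquad∎$$

## 6. Proof of Theorem 1

Use Proposition 10 for $k\le M$, and Proposition 8 with Lemma 7 for $k>M$. This gives
$$\sum_{k\in K}\delta_k\le Cn^4N^{-cN}+C\frac{h^2m^2}{n^2}+C\frac mn\sum_{k\in K,\ k>M}\Lambda_k.$$
Since $hm\le n$ and $\Lambda_k\ge1$, the last term absorbs the middle one. Lemma 4 completes the proof. ∎

## 7. Proof of Theorem 2

We compare the Haar model with the Gaussian model, in which the $p_k$, $k\in K$, are independent complex Gaussians of variance $\min(k,n)$.

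Suppose a real statistic $Y$ has means differing by $\Delta$ under two laws $\mu,\mu'$, and has variance at most $\Sigma$ under each. Let $y_0$ be the midpoint of the means. By Cauchy–Schwarz,
$$\Delta^2\le\int(Y-y_0)^2\,d(\mu+\mu')\int d|\mu-\mu'|.$$
Therefore
$$d_{\rm TV}(\mu,\mu')\ge\frac{\Delta^2}{\Delta^2+4\Sigma}.\tag{14}$$

**Lemma 13.** Let $|K|=m\le n$ and $s\ge2$. Let $Y=\sum p_{a_1}\cdots p_{a_s}$, summed over any set of tuples in $(\pm K)^s$ with $\sum a_i=0$. In both models, $\operatorname{Var}Y\le s^{Cs}n^sm^{s-1}$.

*Proof.* Expand $\mathbb E[Y\bar Y]-|\mathbb EY|^2$ in cumulants. The only partitions of the $2s$ positions that remain have a block meeting both halves. They have no singletons, so they have $t\le s$ blocks.

By (F2), each term has modulus at most $(2s)^{2s}n^t$, and vanishes unless the indices in every block sum to zero. The same is true in the Gaussian model.

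These $t$ equations and the equation $\sum_{i\le s}a_i=0$ are linearly independent, because some block meets both halves. So they have at most $(2m)^{2s-t-1}$ solutions. Finally $n^tm^{2s-t-1}\le n^sm^{s-1}$, and there are at most $(2s)^{2s}$ partitions. ∎

**Proof of (a).** Take the real part of
$$Y=\sum_{1\le a,b\le m/2}p_{an}\,p_{bn}\,p_{-(a+b)n}.$$
Its Gaussian mean is $0$. By (F2) its Haar mean is $n\lfloor m/2\rfloor^2$, since $T_n(z^d)=0$ for $|d|\ge n$. Lemma 13 gives $\Sigma\le Cn^3m^2$. Now apply (14). ∎

**Proof of (b).** Let $I=\mathbb Z\cap[M/2,M]$ and $r=\lceil2N\rceil+1$. Let $\mathcal I_d$ be the set of tuples in $I^r$ with sum $d$. If this set is nonempty, then $n+M/2\le d\le rM$. Put
$$P_d=\sum_{a\in\mathcal I_d}p_{a_1}\cdots p_{a_r},\qquad Y=\sum_d|P_d|^2.$$

Expand $P_d=\sum_{\lambda\vdash d}\beta_\lambda s_\lambda$ in Schur functions. By Frobenius's formula [M, §I.7], $\beta_\lambda$ is the sum over $a\in\mathcal I_d$ of the symmetric group character of $\lambda$ at cycle type $a$.

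The Gaussian inner product on these polynomials is the Hall inner product. So the Gaussian mean of $|P_d|^2$ is $\sum_\lambda\beta_\lambda^2$. Its Haar mean is the same sum, restricted to $\lambda$ with at most $n$ rows. Hence
$$\Delta=\sum_d\ \sum_{\lambda\vdash d,\ \ell(\lambda)>n}\beta_\lambda^2.$$

For $0\le t<M/2$, the hook $\lambda=(t+1,1^{d-t-1})$ has $d-t>n$ rows. It corresponds to the sign representation tensored with the $t$-th exterior power of the standard representation. At cycle type $a$, the character of this exterior power is the coefficient of $(-x)^t$ in
$$\frac{\prod_i(1-x^{a_i})}{1-x}.$$
Since $t<\min a_i$, that coefficient is $(-1)^t$. The sign character equals $(-1)^{d-r}$ on all of $\mathcal I_d$. So $|\beta_\lambda|=|\mathcal I_d|$ for each of these hooks.

By Cauchy–Schwarz,
$$\Delta\ge\frac M2\sum_d|\mathcal I_d|^2\ge\frac M2\cdot\frac{|I|^{2r}}{rM}\ge\frac{(M/2)^{2r}}{2r}.$$
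Lemma 13 gives $\Sigma\le r^{Cr}n^{2r}M^{2r-1}$. Therefore
$$\frac{\Delta^2}{4\Sigma}\ge MN^{-2r}r^{-Cr}\ge nN^{-C'N}$$
for an absolute constant $C'$. Inequality (14) completes the proof. ∎

## References

[CT] J.-M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators, *Comm. Math. Phys.* 34 (1973).

[CJL] K. Courteaut, K. Johansson and G. Lambert, From Berry–Esseen to super-exponential, arXiv:2204.03282.

[DE] P. Diaconis and S. Evans, Linear functionals of eigenvalues of random matrices, *Trans. Amer. Math. Soc.* 353 (2001).

[DS] P. Diaconis and M. Shahshahani, On the eigenvalues of random matrices, *J. Appl. Probab.* 31A (1994).

[DöS] C. Döbler and M. Stolz, Stein's method and the multivariate CLT for traces of powers on the classical compact groups, *Electron. J. Probab.* 16 (2011).

[DJ] M. Duits and K. Johansson, Powers of large random unitary matrices and Toeplitz determinants, *Trans. Amer. Math. Soc.* 362 (2010); arXiv:math-ph/0607017.

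[I] A. Irfan, On trace averages and sharp asymptotics for powers of Haar-unitary matrices, arXiv:2610.32570.

[Jan] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.

[Jay] T. S. Jayram, Hellinger strikes back: a note on the multi-party information complexity of AND, *APPROX–RANDOM* 2009.

[J] K. Johansson, On random matrices from the compact classical groups, *Ann. of Math.* 145 (1997).

[JL] K. Johansson and G. Lambert, Multivariate normal approximation for traces of random unitary matrices, *Ann. Probab.* 49 (2021); arXiv:2002.01879.

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[R] E. Rains, High powers of random elements of compact Lie groups, *Probab. Theory Related Fields* 107 (1997).

[S] A. Soshnikov, The central limit theorem for local linear statistics in classical compact groups and related combinatorial identities, *Ann. Probab.* 28 (2000).

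[SW] A. Soshnikov and C. Wu, A note on cumulant technique in random matrix theory, *Entropy* 25 (2023).
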